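\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}

\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CP}{\mathrm{CP}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Cuntz comparison and finite stable rank]{Cuntz comparison and pure embeddings over rings of finite stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


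\begin{abstract}
Let $P$ and $Q$ be countably generated projective modules over a ring $R$ of stable rank at most $n$. We prove that if $P$ is Cuntz subequivalent to $Q$, then $P$ is isomorphic to a pure submodule of $Q\oplus R^{n-1}$. If $P$ and $Q$ are Cuntz equivalent, the quotient can be taken to be a direct limit of stably free modules of rank $n-1$. The case $n=1$ is a recent theorem of Ara, Perera and Quingles. Over an arbitrary ring, Cuntz subequivalence gives a pure embedding of $P$ in $Q\oplus Q$. Both bounds are optimal, and for $n\geq 2$ the flat quotient cannot be replaced by projective error terms of bounded size.
\end{abstract}

\maketitle

\section{Introduction}

Two infinitely generated projective modules can often be compared on finitely generated pieces even when no global comparison is in sight. The Cuntz semigroup $\CP(R)$ of a ring $R$, introduced in \cite{AABPV}, records this local information. For countably generated projective right modules $P$ and $Q$, one writes $P\precsim Q$ when the inclusion of each finitely generated submodule of $P$ factors through $Q$, and $P\sim Q$ when also $Q\precsim P$. The elements of $\CP(R)$ are the classes for $\sim$. The construction is modelled on the Hilbert module picture of the Cuntz semigroup of a C*-algebra \cite{CEI}, and for C*-algebras the two semigroups are now known to coincide \cite{Qui}.

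The basic problem is to assemble the local factorizations into a single map. Ara, Perera and Quingles solved it for rings of stable rank one \cite[Theorem~4.9]{APQ}. Over such a ring, $P\precsim Q$ means that $P$ embeds in $Q$ as a pure submodule, and $P\sim Q$ means that $P\cong Q$. This is the algebraic counterpart of a theorem of Coward, Elliott and Ivanescu \cite[Theorem~3]{CEI}. It is known from the C*-algebraic side that some hypothesis is needed. Brown and Ciuperca \cite{BC} found Cuntz equivalent, non-isomorphic Hilbert modules over a stably finite algebra. Robert and Tikuisis \cite[Section~5]{RT} found Cuntz equivalent Hilbert modules over a two-dimensional space such that neither embeds in the other.

In this paper we show that the theorem of \cite{APQ} is the first case of a result that holds for every value of the stable rank $\sr(R)$.

\begin{thmintro}[cf.~\ref{thm:main}]\label{thmA}
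Let $R$ be a ring with $\sr(R)\leq n$, and let $P$, $Q$ be countably generated projective right $R$-modules.
\begin{enumerate}
\item If $P\precsim Q$, then $P$ is isomorphic to a pure submodule of $Q\oplus R^{n-1}$.
\item If $P\sim Q$, then there is a pure exact sequence
\[
0\longrightarrow P\longrightarrow Q\oplus R^{n-1}\longrightarrow C\longrightarrow 0
\]
in which $C$ is the direct limit of a sequence of modules $L_k$ satisfying $L_k\oplus R\cong R^n$.
\end{enumerate}
\end{thmintro}

We say that a module $C$ as in (ii) is \emph{flat of rank at most $n-1$}. For $n=1$ all the $L_k$ vanish, so (i) gives a pure embedding in $Q$ and (ii) gives an isomorphism. The full statement in Section~\ref{sec:main} also covers the auxiliary relation $\prec$, and it allows the embedding to be prescribed on a finitely generated submodule. Thanks to this last feature, the hypotheses need only hold after a finitely generated projective module has been added to $P$ and $Q$. One then obtains an exact description of stable Cuntz equivalence.

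\begin{corintro}[cf.~\ref{cor:stable}]\label{corB}
Let $R$, $P$, $Q$ be as in Theorem~\ref{thmA}. Then $P\oplus R^k\sim Q\oplus R^k$ for some $k$ if and only if there are pure embeddings $P\to Q\oplus R^{n-1}$ and $Q\to P\oplus R^{n-1}$ whose cokernels are flat of rank at most $n-1$.
\end{corintro}

With no assumption on the ring, a second copy of $Q$ can take the place of the free summand.

\begin{thmintro}[cf.~\ref{thm:double}]\label{thmC}
Let $R$ be any ring, and let $P$, $Q$ be countably generated projective right $R$-modules with $P\precsim Q$. Then $P$ is isomorphic to a pure submodule of $Q\oplus Q$.
\end{thmintro}

The factor $2$ in Theorem~\ref{thmC} is optimal; see Proposition~\ref{prp:telescope}. As for Theorem~\ref{thmA}, one would like to lower $n-1$ in (i). One would also like to replace (ii) by an isomorphism $P\oplus E\cong Q\oplus F$, with projective error terms $E$ and $F$ whose size is bounded in terms of $n$. Both improvements are impossible.

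\begin{thmintro}[cf.~\ref{thm:domain}]\label{thmD}
For every $n\geq 2$ there are a domain $R$ with $\sr(R)=n$ and countably generated projective right $R$-modules $P\sim Q$ such that:
\begin{enumerate}
\item $P$ is not isomorphic to a pure submodule of $Q\oplus R^{n-2}$.
\item $P^k\oplus E\not\cong Q^k\oplus F$ whenever $k\geq 1$ and $E$, $F$ are projective modules that are Cuntz subequivalent to finitely generated free modules.
\end{enumerate}
\end{thmintro}

For exchange rings and for C*-algebras the bound is optimal ring by ring, in the sense that the version of Theorem~\ref{thmA}(i) with prescribed values \emph{characterizes} the inequality $\sr(R)\leq n$; see Theorem~\ref{thm:converse}.

The closest earlier embedding result in higher stable rank that we know of concerns commutative and recursive subhomogeneous C*-algebras. Robert and Tikuisis \cite[Theorem~3.2]{RT} embed one Hilbert module in another, over a space of dimension $d$, when the fibre dimensions differ by at least $(d-1)/2$. Over a compact space the least such integer is the stable rank minus one, in agreement with Theorem~\ref{thmA}(i). Cancellation in finite stable rank goes back to Bass \cite{Bas} and Warfield \cite{War} for modules, and it was proved for Cuntz semigroups of C*-algebras by Robert and Santiago \cite[Section~4.2]{RS}.

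Like the arguments of \cite{CEI}, \cite{Pri} and \cite{APQ}, ours proceed by successive corrections. The new ingredient is Proposition~\ref{prp:correction}, which enlarges the submodule on which a map splits while keeping control of the correction term. That control is what bounds the cokernel in Theorem~\ref{thmA}(ii).

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:correct} contains the correction result. Theorems~\ref{thmA} and~\ref{thmC} are proved in Section~\ref{sec:main}, and Corollary~\ref{corB} in Section~\ref{sec:cancel}. The last section deals with optimality.

Rings are unital except in Remark~\ref{rmk:nonunital}, where the results are transferred to rings without a unit. Modules are right modules, and homomorphisms act on the left.

\section{Preliminaries}\label{sec:prelim}

We begin by restating Cuntz comparison in terms of globally defined maps, and then list the facts on stable rank and flatness that will be used.

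\begin{pgr}[Cuntz comparison]
Let $P$ and $Q$ be $R$-modules. As in \cite{AABPV,APQ}, the relation $P\precsim Q$ means that for each finitely generated submodule $X\subseteq P$ there are homomorphisms $\phi\colon X\to Q$ and $\psi\colon Q\to P$ with $\psi\phi(x)=x$ for all $x\in X$. If there is one finitely generated submodule $Y\subseteq Q$ such that $\phi$ can always be chosen with image in $Y$, we write $P\prec Q$ and call $Y$ a \emph{witness}.

Let $K(P)$ be the set of endomorphisms of $P$ of the form $\theta=\tau\rho$, with $\rho\colon P\to R^m$ and $\tau\colon R^m\to P$ for some $m\geq 1$. If $P$ is projective and $X\subseteq P$ is finitely generated, the dual basis lemma provides an element of $K(P)$ that is the identity on $X$; see \cite[Remark~3.4]{APQ}. We use this repeatedly.
\end{pgr}

\begin{pgr}[Maps that split on a submodule]
Let $X$ be a submodule of $P$. We say that $f\colon P\to M$ \emph{splits on} $X$ if there is $c\colon M\to P$ with $cf(x)=x$ for all $x\in X$. This depends only on the restriction of $f$ to $X$. If $f$ splits on $X$ and $g\colon M\to M'$ splits on $f(X)$, then $gf$ splits on $X$.

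A \emph{pure embedding} is a homomorphism $f$ such that $f\otimes_R N$ is injective for every left module $N$. A map that splits on all finitely generated submodules is a pure embedding, and the converse holds when the codomain is projective; see \cite[4.6]{APQ}.
\end{pgr}

\begin{lma}\label{lma:basic}
Let $P$ be a projective module.
\begin{enumerate}
\item $P\precsim Q$ if and only if for each finitely generated $X\subseteq P$ some $\phi\colon P\to Q$ splits on $X$. If $Y$ is a witness for $P\prec Q$, one can take $\phi(P)\subseteq Y$.
\item Let $P$ be the union of submodules $X_0\subseteq X_1\subseteq\cdots$. For each $j$, suppose that $f_j\colon P\to M$ splits on $X_j$ and agrees with $f_{j+1}$ on $X_j$. Then the map $f\colon P\to M$ that equals $f_j$ on each $X_j$ is a pure embedding.
\end{enumerate}
\end{lma}

\begin{proof}
(i): The condition is clearly sufficient. Conversely, let $\theta\in K(P)$ be the identity on $X$, and let $X'$ be a finitely generated submodule containing $\theta(P)$. Factor the inclusion of $X'$ as $\psi\phi'$, with $\phi'\colon X'\to Q$, and put $\phi=\phi'\theta$. In the presence of a witness $Y$, take $\phi'(X')\subseteq Y$.

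(ii): Every finitely generated submodule lies in some $X_j$, and $f$ splits on $X_j$.
\end{proof}

\begin{pgr}[Stable rank]\label{pgr:sr}
A column $(a_1,\dots,a_k)$ in $R^k$ is \emph{unimodular} if $\sum Ra_i=R$. Equivalently, the map $R\to R^k$ that it defines is a split monomorphism. One has $\sr(R)\leq n$ if, whenever $(a_1,\dots,a_n,b)$ is unimodular, there are $y_i\in R$ such that $(a_1+y_1b,\dots,a_n+y_nb)$ is unimodular. The same then holds with any $k\geq n$ in place of $n$; see \cite[Theorem~1]{Vas}.

It follows that for $k\geq n+1$ every unimodular column in $R^k$ is carried to the last basis vector by an automorphism of $R^k$. Indeed, elementary row operations first make the top $k-1$ entries unimodular, then turn the last entry into $1$, and finally clear the other entries.
\end{pgr}

\begin{pgr}[Flat modules of bounded rank]
For $r\geq 0$, let $\cL_r$ be the class of modules $L$ with $L\oplus R\cong R^{r+1}$. A module is \emph{flat of rank at most $r$} if it is the direct limit of a sequence of modules in $\cL_r$. Rings of stable rank one are directly finite, so over them $\cL_0$ contains only the zero module.
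\end{pgr}

\begin{lma}\label{lma:rank}
A countably presented flat module $C$ is flat of rank at most $r$ if and only if each finitely generated submodule of $C$ lies in the image of a homomorphism $L\to C$ with $L\in\cL_r$.
\end{lma}

\begin{proof}
Only sufficiency needs an argument. Write $C$ as the direct limit of a sequence of finitely presented modules $C_k$, with canonical maps $\mu_k$. Since $C$ is flat, $\mu_k$ factors through a finitely generated free module. The image of this free module lies in the image of some $\lambda\colon L\to C$ with $L\in\cL_r$. Hence $\mu_k=\lambda s$ for some $s\colon C_k\to L$.

As $L$ is finitely presented, $\lambda=\mu_{k'}t$ for some $k'>k$ and $t\colon L\to C_{k'}$. After enlarging $k'$, the composite $ts$ is the connecting map $C_k\to C_{k'}$. Thus, along a subsequence, all connecting maps factor through modules in $\cL_r$, and $C$ is the direct limit of those modules.
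\end{proof}

\section{Correcting homomorphisms}\label{sec:correct}

Throughout this section we assume that $\sr(R)\leq n$ and we set $T=R^{n-1}$. We extend the reduction property that defines the stable rank, first to matrices and then to maps between projective modules. The passage between different modules is made by Schur complements.

\begin{lma}\label{lma:schur}
A homomorphism
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&1\end{pmatrix}\colon A\oplus Z\longrightarrow B\oplus Z
\]
is a split monomorphism if and only if its Schur complement $\alpha-\beta\gamma\colon A\to B$ is one. The two maps have isomorphic cokernels.
\end{lma}

\begin{proof}
This follows from the factorization
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&1\end{pmatrix}=
\begin{pmatrix}1&\beta\\ 0&1\end{pmatrix}
\begin{pmatrix}\alpha-\beta\gamma&0\\ 0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}.\qedhere
\]
\end{proof}

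The next lemma is essentially due to Vaserstein \cite{Vas}. We include a proof because we also need the cokernel.

\begin{lma}\label{lma:matrix}
Let $m\geq 1$, and let $a\colon R^m\to R^{m+n-1}$ and $b\colon R^m\to N$ be homomorphisms such that $\binom{a}{b}$ is a split monomorphism. Then there is $y\colon N\to R^{m+n-1}$ such that $a+yb$ is a split monomorphism with cokernel in $\cL_{n-1}$.
\end{lma}

\begin{proof}
We use induction on $m$. Neither the hypothesis nor the conclusion is affected if we add a left multiple of $b$ to $a$, or compose $a$ with an automorphism of $R^{m+n-1}$.

Let $e$ be the last basis vector of $R^m$. A left inverse of $\binom ab$ yields a functional $\delta\colon N\to R$ such that $(a(e),\delta b(e))$ is unimodular. Since $m+n-1\geq n$, there is $y_0\colon R\to R^{m+n-1}$ such that $(a+y_0\delta b)(e)$ is unimodular. So we may assume that $a(e)$ is unimodular. This settles the case $m=1$.

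If $m\geq 2$, then $m+n-1\geq n+1$, and by \ref{pgr:sr} we may assume that $a(e)$ is the last basis vector. Splitting off the last coordinates, we have
\[
a=\begin{pmatrix}\alpha&0\\ \gamma&1\end{pmatrix},\qquad b=\begin{pmatrix}b_1&b_2\end{pmatrix},
\]
with $\alpha\colon R^{m-1}\to R^{m+n-2}$. By Lemma~\ref{lma:schur}, $\binom{\alpha}{b_1-b_2\gamma}$ is a split monomorphism. The induction hypothesis gives $y_1$ such that $\alpha+y_1(b_1-b_2\gamma)$ is a split monomorphism with cokernel in $\cL_{n-1}$. This map is the Schur complement of $a+\binom{y_1}{0}b$, so $y=\binom{y_1}{0}$ is as required.
\end{proof}

\begin{lma}\label{lma:perturb}
Let $Q$ be a module and let $\iota\colon Q\to Q\oplus T$ be the inclusion. Let $a=\iota+\tau\rho$, where $\rho\colon Q\to R^m$ and $\tau\colon R^m\to Q\oplus T$. Suppose that $b\colon Q\to N$ is such that $\binom ab$ is a split monomorphism. Then there is $y\colon N\to Q\oplus T$, with image in $\tau(R^m)+T$, such that $a+yb$ is a split monomorphism with cokernel in $\cL_{n-1}$.
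\end{lma}

\begin{proof}
Write $\tau=\binom{\tau_1}{\tau_2}$. For $t\colon N\to T$ and $s\colon N\to R^m$, consider
\[
\Phi_{t,s}=\begin{pmatrix}1&\tau_1\\ tb&\tau_2\\ sb-\rho&1\end{pmatrix}\colon Q\oplus R^m\longrightarrow Q\oplus T\oplus R^m .
\]
We apply Lemma~\ref{lma:schur} to each of the two identity entries. The Schur complement of the lower right entry is
\begin{equation}\label{eq:schur1}
a+yb,\qquad\text{where }y=\binom{0}{t}-\tau s .
\end{equation}
The Schur complement of the upper left entry is
\begin{equation}\label{eq:schur2}
a'+\binom{t}{s}b',\qquad\text{where }a'=\binom{\tau_2}{1+\rho\tau_1}\text{ and }b'=-b\tau_1 .
\end{equation}
If the row $(b\ \ 0)$ is appended to $\Phi_{0,0}$, the two Schur complements become $\binom ab$ and $\binom{a'}{b'}$. Hence $\binom{a'}{b'}$ is a split monomorphism.

Now $a'$ maps $R^m$ to $T\oplus R^m=R^{m+n-1}$. By Lemma~\ref{lma:matrix}, we can choose $t$ and $s$ so that \eqref{eq:schur2} is a split monomorphism with cokernel in $\cL_{n-1}$. The same is then true of $\Phi_{t,s}$, and hence of \eqref{eq:schur1}.
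\end{proof}

We come to the main tool. Its proof starts by extending a partially defined map by the identity, a device taken from \cite[Lemma~4.5]{APQ}.

\begin{prp}\label{prp:correction}
Let $P$ and $Q$ be projective modules, let $X\subseteq P$ be finitely generated, and suppose that $\phi\colon P\to Q$ splits on $X$. Put $M=Q\oplus T$, and let $f\colon P\to M$ and $c\colon M\to P$ be arbitrary homomorphisms. Then there are a homomorphism $y\colon P\to M$ and a split monomorphism $v\colon Q\to M$, with cokernel in $\cL_{n-1}$, such that
\[
f+y(1-cf)=v\phi\quad\text{on }X.
\]
In particular, $f+y(1-cf)$ splits on $X$.

Moreover, if $\theta=\tau_0\rho\in K(Q)$ is the identity on $\phi(X)$, with $\tau_0\colon R^m\to Q$, then $y$ can be chosen with image in $f(P)+\tau_0(R^m)+T$.
\end{prp}

\begin{proof}
Fix $\theta=\tau_0\rho$ as in the statement, and choose $\psi\colon Q\to P$ such that $\psi\phi$ is the identity on $X$. Define
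\[
a=\iota+(f\psi-\iota)\theta\colon Q\to M,\qquad b=1-\phi ca\colon Q\to Q .
\]
For $x\in X$ we have $a\phi(x)=f(x)$, and therefore $b\phi(x)=\phi(1-cf)(x)$.

Since $\phi ca+b=1$, the map $\binom ab$ is a split monomorphism. Apply Lemma~\ref{lma:perturb} with $\tau=(f\psi-\iota)\tau_0$. It gives $y_0\colon Q\to M$, with image in $f(P)+\tau_0(R^m)+T$, such that $v=a+y_0b$ is a split monomorphism with cokernel in $\cL_{n-1}$. On $X$ we have $v\phi=f+y_0\phi(1-cf)$, so we may take $y=y_0\phi$.
\end{proof}

\section{Cuntz comparison in rings of finite stable rank}\label{sec:main}

This section contains the proofs of the embedding theorems. Theorem~\ref{thmA} is the case $X_0=0$ of the following result.

\begin{thm}\label{thm:main}
Let $R$ be a ring with $\sr(R)\leq n$, and let $P$, $Q$ be countably generated projective modules with $P\precsim Q$. Put $M=Q\oplus R^{n-1}$. Let $X_0\subseteq P$ be finitely generated, and suppose that $f_0\colon P\to M$ splits on $X_0$.
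\begin{enumerate}
\item There is a pure embedding $f\colon P\to M$ that agrees with $f_0$ on $X_0$.
\item If $P\prec Q$, then $f$ can be chosen with image inside a finitely generated submodule of $M$.
\item If $P\sim Q$, then $f$ can be chosen so that its cokernel is flat of rank at most $n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $T=R^{n-1}$, and fix generating sequences $(p_j)_{j\geq0}$ of $P$ and $(q_j)_{j\geq0}$ of $Q$. In each part we construct finitely generated submodules $X_j\subseteq P$ and maps $f_j\colon P\to M$ such that, for all $j\geq0$,
\begin{equation}\label{eq:induction}
X_j+p_jR\subseteq X_{j+1},\qquad f_j\text{ splits on }X_j,\qquad f_{j+1}=f_j\text{ on }X_j .
\end{equation}
Lemma~\ref{lma:basic}(ii) then yields a pure embedding $f$ that equals $f_j$ on each $X_j$.

(i): Given $X_j$ and $f_j$, put $X_{j+1}=X_j+p_jR$ and choose $c\colon M\to P$ such that $cf_j$ is the identity on $X_j$. By Lemma~\ref{lma:basic}(i), some $\phi\colon P\to Q$ splits on $X_{j+1}$. By Proposition~\ref{prp:correction}, there is $y$ such that
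\[
f_{j+1}=f_j+y(1-cf_j)
\]
splits on $X_{j+1}$. The correction term vanishes on $X_j$, so \eqref{eq:induction} holds.

(ii): Composing $f_0$ with an element of $K(P)$ that is the identity on $X_0$, we may assume that $f_0(P)$ lies in a finitely generated submodule. Let $Y$ be a witness for $P\prec Q$, and fix $\theta=\tau_0\rho\in K(Q)$ that is the identity on $Y$. Choose a finitely generated submodule $W\subseteq M$ containing $f_0(P)$, the image of $\tau_0$, and $T$.

Now run the construction in (i), taking $\phi(P)\subseteq Y$ at every step. The same $\theta$ serves each time. By the last assertion of Proposition~\ref{prp:correction}, we can arrange inductively that $f_j(P)\subseteq W$ for all $j$. Hence $f(P)\subseteq W$.

(iii): Suppose that $X_j$ and $f_j$ have been constructed. Choose a finitely generated submodule $Y_j\subseteq Q$ that contains $q_0,\dots,q_j$ and satisfies $f_j(X_j)\subseteq Y_j\oplus T$. Besides \eqref{eq:induction}, we shall arrange that
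\begin{equation}\label{eq:cover}
Y_j\oplus T\subseteq f_{j+1}(X_{j+1})+\lambda_j(L_j)
\end{equation}
for some $L_j\in\cL_{n-1}$ and some $\lambda_j\colon L_j\to M$.

We first construct a map in the opposite direction. Since $Q\precsim P$, some $\alpha\colon Q\to P$ splits on $Y_j$. Then $\alpha\oplus1_T\colon M\to P\oplus T$ splits on $Y_j\oplus T$, and so
\[
k=(\alpha\oplus 1_T)f_j\colon P\to P\oplus T
\]
splits on $X_j$. Choose $c'$ such that $c'k$ is the identity on $X_j$. Apply Proposition~\ref{prp:correction} to $k$, $c'$ and $X_j$, with $P$ in place of $Q$ and $\phi=1_P$. We obtain a split monomorphism $v\colon P\to P\oplus T$ that agrees with $k$ on $X_j$ and whose cokernel $L_j$ belongs to $\cL_{n-1}$.

Let $\iota_P\colon P\to P\oplus L_j$ and $\pi_P\colon P\oplus L_j\to P$ be the canonical maps. There is an isomorphism $w\colon P\oplus T\to P\oplus L_j$ with $wv=\iota_P$. The map
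\[
g=w(\alpha\oplus1_T)\colon M\to P\oplus L_j
\]
splits on $Y_j\oplus T$ and satisfies
\begin{equation}\label{eq:gf}
gf_j=\iota_P\quad\text{on }X_j .
\end{equation}
Choose $h\colon P\oplus L_j\to M$ such that $hg$ is the identity on $Y_j\oplus T$. Choose also a finitely generated submodule $X_{j+1}\subseteq P$ that contains $X_j+p_jR$ and satisfies $g(Y_j\oplus T)\subseteq X_{j+1}\oplus L_j$.

Next we correct $h$ so that its restriction to $P$ splits on $X_{j+1}$. Since $P\precsim Q$, some map $P\to Q$ splits on $X_{j+1}$. Apply Proposition~\ref{prp:correction} to $h\iota_P\colon P\to M$ and $\pi_Pg\colon M\to P$. It gives $y\colon P\to M$ such that
\[
f_{j+1}=h\iota_P+y(1-\pi_Pgh\iota_P)
\]
splits on $X_{j+1}$. Observe that $f_{j+1}=h'\iota_P$, where
\[
h'=h+y\pi_P(1-gh)\colon P\oplus L_j\to M .
\]
The map $1-gh$ vanishes on $g(Y_j\oplus T)$. Therefore $h'g$ is still the identity on $Y_j\oplus T$, and this has two consequences. First, for $x\in X_j$, equation \eqref{eq:gf} gives
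\[
f_{j+1}(x)=h'\iota_P(x)=h'gf_j(x)=f_j(x),
\]
so that \eqref{eq:induction} holds. Second,
\[
Y_j\oplus T=h'g(Y_j\oplus T)\subseteq h'(X_{j+1}\oplus L_j)=f_{j+1}(X_{j+1})+h'(L_j),
\]
which is \eqref{eq:cover} with $\lambda_j$ the restriction of $h'$ to $L_j$. This completes the induction.

The cokernel $C$ of $f$ is countably presented. It is flat, because $f$ is pure and $M$ is projective. Every finitely generated submodule of $C$ lies in the image of some $Y_j\oplus T$. As $f=f_{j+1}$ on $X_{j+1}$, \eqref{eq:cover} shows that this image is contained in the image of $L_j$. We conclude by Lemma~\ref{lma:rank}.
\end{proof}

\begin{rmk}
For $n=1$ and $X_0=0$, the three parts of Theorem~\ref{thm:main} are the nontrivial implications of \cite[Theorem~4.9]{APQ} for unital rings. The proof above uses neither compact containment nor the stable rank of $K(P)$.
\end{rmk}

\begin{rmk}\label{rmk:nonunital}
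Let $R$ be a ring without unit, and let $R^+=\Z\oplus R$. Following \cite{Vas}, $\sr(R)\leq n$ means that the reduction property in \ref{pgr:sr} holds for the unimodular columns over $R^+$ with $a_1-1,a_2,\dots,a_n,b\in R$. The semigroup $\CP(R)$ is built from countably generated projective $R^+$-modules $P$ with $P=PR$; see \cite[2.3]{APQ}.

If $n\geq2$, then $\sr(R)\leq n$ implies $\sr(R^+)\leq n$. To see this, let $(a_1,\dots,a_n,b)$ be unimodular over $R^+$. Since $\sr(\Z)=2$, we may add multiples of $b$ to the $a_i$ and then apply a matrix in $\mathrm{GL}_n(\Z)$ to achieve $a_1-1,a_2,\dots,a_n\in R$. If now $\sum x_ia_i+xb=1$, then $(a_1,\dots,a_n,(1-a_1)xb)$ is unimodular and has its last entry in $R$, so it can be reduced.

Consequently, Theorem~\ref{thmA} and Corollary~\ref{corB} hold for rings without unit, with the free modules taken over $R^+$. For $n\geq2$ one applies them to $R^+$. For $n=1$, Theorem~\ref{thmA} is \cite[Theorem~4.9]{APQ}, and Corollary~\ref{corB} follows from it once $(R^+)^k$ has been cancelled. That cancellation is not needed in this paper, so we claim Corollary~\ref{corB} without a unit only for $n\geq2$. Theorem~\ref{thmC} applies to $R^+$ directly.
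\end{rmk}

When the stable rank is infinite, the corrections can be made inside $Q\oplus Q$ by the elementary matrices familiar from the Whitehead lemma.

\begin{thm}\label{thm:double}
Let $R$ be any ring, let $P$ be a countably generated projective module, and let $Q$ be any module with $P\precsim Q$. Then there is a pure embedding $P\to Q\oplus Q$.
\end{thm}

\begin{proof}
Write $P$ as the union of finitely generated submodules $X_0\subseteq X_1\subseteq\cdots$. Choose $\phi_j\colon P\to Q$ and $\psi_j\colon Q\to P$ such that $\psi_j\phi_j$ is the identity on $X_j$. Consider the automorphisms
\[
w_j=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\begin{pmatrix}1&-\phi_{j+1}\psi_j\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \phi_j\psi_{j+1}&1\end{pmatrix}
\]
of $Q\oplus Q$. For $x\in X_j$, the three factors act successively as
\[
(\phi_{j+1}x,0)\longmapsto(\phi_{j+1}x,\phi_jx)\longmapsto(0,\phi_jx)\longmapsto(\phi_jx,0).
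\]
Hence $f_j=w_0\cdots w_{j-1}\binom{\phi_j}{0}$ splits on $X_j$ and agrees with $f_{j+1}$ on $X_j$. Now use Lemma~\ref{lma:basic}(ii).
\end{proof}

\section{Cancellation properties}\label{sec:cancel}

By prescribing the embedding on a common summand, we can cancel that summand without increasing the bound $n-1$. For $n=1$ this recovers \cite[Theorem~B]{APQ}.

\begin{thm}\label{thm:cancel}
Let $\sr(R)\leq n$, let $P$, $Q$ be countably generated projective modules, and let $Z$ be a finitely generated projective module. If $P\oplus Z\precsim Q\oplus Z$, then there is a pure embedding $f\colon P\to Q\oplus R^{n-1}$.

If $P\oplus Z\prec Q\oplus Z$, then $f$ can be chosen with image inside a finitely generated submodule. If $P\oplus Z\sim Q\oplus Z$, then $f$ can be chosen so that its cokernel is flat of rank at most $n-1$.
\end{thm}

\begin{proof}
Put $M=Q\oplus R^{n-1}$. The map $0\oplus1_Z\colon P\oplus Z\to M\oplus Z$ splits on $Z$. By Theorem~\ref{thm:main}, there is a pure embedding $F\colon P\oplus Z\to M\oplus Z$ that is the identity on $Z$. Thus
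\[
F=\begin{pmatrix}f&0\\ s&1\end{pmatrix}=\begin{pmatrix}f&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ s&1\end{pmatrix}
\]
for suitable $f$ and $s$. It follows that $f$ is a pure embedding, that $F$ has image $f(P)\oplus Z$, and that $f$ and $F$ have isomorphic cokernels. The remaining assertions follow from parts (ii) and (iii) of Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:stable}
Let $\sr(R)\leq n$, and let $P$, $Q$ be countably generated projective modules. The following are equivalent.
\begin{enumerate}
\item $P\oplus R^k\sim Q\oplus R^k$ for some $k$.
\item $P\oplus R^n\sim Q\oplus R^n$.
\item There are pure embeddings $P\to Q\oplus R^{n-1}$ and $Q\to P\oplus R^{n-1}$ whose cokernels are flat of rank at most $n-1$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thm:cancel}.

Assume (iii). Put $M=Q\oplus R^{n-1}$, and let $f\colon P\to M$ be the first embedding. Given a finitely generated $Y\subseteq M$, choose $\tau\rho\in K(M)$ that is the identity on $Y$, with $\tau\colon R^m\to M$. By the assumption on the cokernel, there are $L\in\cL_{n-1}$ and $\lambda\colon L\to M$ such that $\tau(R^m)\subseteq f(P)+\lambda(L)$. Hence $\tau=(f\ \ \lambda)\sigma$ for some $\sigma\colon R^m\to P\oplus L$, and $\sigma\rho$ splits on $Y$. Then
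\[
\sigma\rho\oplus1_R\colon Q\oplus R^n=M\oplus R\longrightarrow P\oplus L\oplus R\cong P\oplus R^n
\]
splits on $Y\oplus R$. This proves $Q\oplus R^n\precsim P\oplus R^n$. The second embedding gives the reverse relation.
\end{proof}

\section{Optimality}\label{sec:optimal}

We first prove a converse to Theorem~\ref{thm:main}(i) for two classes of rings, and then construct the examples announced in the introduction. Recall that $R$ is an exchange ring if for each $z\in R$ there is an idempotent $e\in Rz$ with $1-e\in R(1-z)$; see \cite{Nic}.

\begin{thm}\label{thm:converse}
Let $R$ be an exchange ring or a unital C*-algebra, and let $n\geq1$. Then $\sr(R)\leq n$ if and only if the conclusion of Theorem~\ref{thm:main}{\rm(i)} holds for all $P\precsim Q$, $X_0$ and $f_0$. It is enough that it hold for $P=Q=R$.
\end{thm}

\begin{proof}
Assume the conclusion for $P=Q=R$. Let $a\in R^n$ and $b\in R$ be such that $(a,b)$ is unimodular. We claim that there are $e\in R$ and a row $x$ with
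\[
1-e\in Rb\qquad\text{and}\qquad xae=e .
\]

If $R$ is an exchange ring, write $x'a+x''b=1$. Take an idempotent $e=rx'a$ with $1-e\in Rx''b$, and put $x=rx'$.

If $R$ is a C*-algebra, then $a^*a+b^*b\geq\varepsilon$ for some $\varepsilon>0$, where $a^*a=\sum a_i^*a_i$. Let $\chi$ be a continuous function that is $1$ on $[0,\varepsilon/4]$ and $0$ on $[\varepsilon/2,\infty)$, and put $e=\chi(b^*b)$. Then $1-e\in Rb^*b$. The element $u=a^*a+(b^*b-\varepsilon/2)_+$ is invertible and satisfies $ue=a^*ae$, so $x=u^{-1}a^*$ works. This proves the claim.

The map $a\colon R\to R^n$ splits on $eR$. By assumption, there is a pure embedding $v\colon R\to R^n$ with $ve=ae$. Since $R$ is finitely generated, $v$ is a split monomorphism, that is, a unimodular column. Finally, $v-a=(v-a)(1-e)=yb$ for some column $y$. Hence $\sr(R)\leq n$. The other implication is Theorem~\ref{thm:main}.
\end{proof}

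Our first examples are commutative. They come from vector bundles on a mapping telescope, following the two-dimensional example of Robert and Tikuisis \cite[Section~5]{RT}.

\begin{prp}\label{prp:telescope}
For each $r\geq1$ there are a commutative unital C*-algebra $S$ with $\sr(S)=r+1$, a countably generated projective ideal $I$ of $S$, and a countably generated projective $S$-module $P$ with the following properties, where $Q=I^r$.
\begin{enumerate}
\item $P\sim Q$.
\item If there is a pure embedding $P\to I^k\oplus S^l$, then $k+l\geq2r$.
\item $P^k\oplus E\not\cong Q^k\oplus F$ for all $k\geq1$ and all finitely generated projective modules $E$, $F$.
\end{enumerate}
In particular, $P$ embeds purely neither in $Q\oplus S^{r-1}$ nor in $Q\oplus I^{r-1}$.
\end{prp}

\begin{proof}
Let $U$ be the mapping telescope of a sequence $\Sigma_0\to\Sigma_1\to\cdots$ of based maps of degree $2$ between spheres of dimension $2r-1$. It is a countable, locally finite CW complex of dimension $2r$, with one top cell for each mapping cylinder. The union $U_j$ of the first $j$ cylinders is compact and deformation retracts onto $\Sigma_j$.

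The one-point compactification $\widehat U$ is metrizable, and it has covering dimension $2r$ by the countable sum theorem. Put $S=C(\widehat U,\C)$ and $I=C_c(U)$. For a compact space of dimension $d$, the ring of continuous complex functions has stable rank $\lfloor d/2\rfloor+1$; see \cite[Theorem~7]{Vas}. Thus $\sr(S)=r+1$.

Cellular cohomology gives
\[
H^{2r}(U;\Z)=\Z^{\N}\big/\{(t_j-2t_{j+1})_{j\geq0} : t\in\Z^{\N}\}.
\]
Hence $(d_j)\mapsto\sum2^jd_j$ induces a surjection of $H^{2r}(U;\Z)$ onto $\Z_2/\Z$, where $\Z_2$ denotes the $2$-adic integers.

Fix a complex vector bundle $\beta$ of rank $r$ on the $2r$-sphere whose top Chern class is $\kappa\neq0$ times the generator. Each $z\in H^{2r}(U;\Z)$ is the pullback of the generator under a map $\gamma$ from $U$ to the $2r$-sphere that is constant on the $(2r-1)$-skeleton. The bundle $\xi=\gamma^*\beta$ has total Chern class $c(\xi)=1+\kappa z$. It is trivial over every $U_j$, because $\gamma$ is constant on $\Sigma_j$.

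We now choose $z$. Since $S$ is separable, there are only countably many isomorphism classes of vector bundles on $\widehat U$. Let $\Omega$ be the countable set of components in degree $2r$ of the classes $c(\zeta|_U)c(\epsilon|_U)^{-1}$, where $\epsilon$ and $\zeta$ run through these bundles. Note that $0\in\Omega$. As $\Z_2$ is uncountable and torsion free, we can choose $z$ such that
\begin{equation}\label{eq:generic}
k\kappa z\notin\Omega\qquad\text{for all }k\geq1 .
\end{equation}

Let $P$ be the module of compactly supported continuous sections of $\xi$. Take a locally finite sequence of real functions $\chi_j\in I$ with $\sum\chi_j^2=1$. For each $j$, take a frame $(s_{ji})_i$ of $\xi$ over a neighbourhood of the support of $\chi_j$, with dual frame $(s_{ji}^*)_i$. The pairs $(\chi_js_{ji},\chi_js_{ji}^*)$ form a countable dual basis, so $P$ is countably generated and projective. The same argument applies to $I$.

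(i): A finitely generated submodule of $P$ or of $Q$ consists of sections supported in one compact set. Take $\chi\in I$ equal to $1$ on that set, and a trivialization $t$ of $\xi$ over a neighbourhood of the support of $\chi$. The maps $\chi t\colon P\to Q$ and $\chi t^{-1}\colon Q\to P$ give the required factorization.

For the other two parts, let $\mathfrak m_u$ be the maximal ideal of $S$ at a point $u\in U$. The dual basis shows that $P/P\mathfrak m_u$ is the fibre $\xi_u$. The analogous statement holds for $I$, and for the module of sections of a bundle on $\widehat U$. Near each point of $U$, each of these modules contains a frame. Hence a homomorphism between finite direct sums of such modules induces a continuous bundle map over $U$. This bundle map is fibrewise injective for a pure embedding, and it is an isomorphism for an isomorphism.

(ii): A pure embedding $P\to I^k\oplus S^l$ gives a bundle $\eta$ of rank $k+l-r$ on $U$ such that $\xi\oplus\eta$ is trivial. Then $c_r(\eta)=-\kappa z$, which is nonzero by \eqref{eq:generic}. So $\eta$ has rank at least $r$.

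(iii): By Swan's theorem, $E$ and $F$ are the modules of sections of bundles $\epsilon$ and $\zeta$ on $\widehat U$. An isomorphism $P^k\oplus E\cong Q^k\oplus F$ would give $c(\xi)^kc(\epsilon|_U)=c(\zeta|_U)$. Then $k\kappa z\in\Omega$, contrary to \eqref{eq:generic}.
\end{proof}

Part (ii) shows that the bounds in Theorems~\ref{thmA} and~\ref{thmC} are optimal. To exclude infinitely generated error terms as well, we lift this example to a domain.

\begin{pgr}[A subring of a Weyl algebra]\label{pgr:weyl}
Let $S$ be a nonzero commutative $\C$-algebra. Write $S=B/\mathfrak a$, where $B=\C[x_i : i\in\Lambda]$ and $\mathfrak a\neq0$. Let $D$ be the Weyl algebra on the generators $x_i,\partial_i$ for $i\in\Lambda$. It is the directed union of Weyl algebras in finitely many variables, so it is a simple Ore domain.

We need the following theorem of Stafford \cite[Theorem~3.1]{Sta}; see also \cite{QR}. Given $a_1,a_2,b\in D$ and $0\neq d\in D$, there are $u_1,u_2\in D$ such that
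\begin{equation}\label{eq:stafford}
Da_1+Da_2+Db=D(a_1+du_1b)+D(a_2+du_2b).
\end{equation}
It is proved there for finitely many variables, and it passes to directed unions.

Put $J=\mathfrak aD$ and $R=B+J$. Then $R$ is a subring of $D$, of the kind considered in Robson's theory of idealizers \cite{Rob}, and $J$ is an ideal of $R$. The monomials in the $\partial_i$ form a basis of $D$ as a left $B$-module. Thus $J\cap B=\mathfrak a$ and $R/J=S$.

By simplicity $DJ=D$, say $1=\sum d_kj_k$ with $d_k\in D$ and $j_k\in J$. The identity $d=\sum d_k(j_kd)$ shows that $D$ is a finitely generated projective right $R$-module. Also, $D\otimes_RS=0$. If $N$ is an $R$-module, $z\in N$ and $j\in J$, then $zj$ lies in the image of the map $D\to N$ given by $d\mapsto z(jd)$. Consequently:
\begin{equation}\label{eq:factor}
\text{a map }R^m\to N\text{ with image in }NJ\text{ factors through some }D^l .
\end{equation}
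\end{pgr}

Part (iii) of the next lemma is an instance of the lifting of projective modules modulo trace ideals, due to Herbera and P\v r\'\i hoda \cite{HP}. We give a direct proof.

\begin{lma}\label{lma:weyl}
Let $R$ and $S$ be as in {\rm\ref{pgr:weyl}}.
\begin{enumerate}
\item If $n\geq2$ and $\sr(S)\leq n$, then $\sr(R)\leq n$.
\item A projective $R$-module $E$ with $E\precsim R^k$ for some $k$ is finitely generated.
\item Every countably generated projective $S$-module $P$ is isomorphic to $P_0\otimes_RS$ for a countably generated projective $R$-module $P_0$.
\item If $P_0$, $Q_0$ are projective $R$-modules and $P_0\otimes_RS\precsim Q_0\otimes_RS$, then $P_0\precsim Q_0\oplus D^{(\N)}$.
\end{enumerate}
\end{lma}

\begin{proof}
(i): Let $(a_1,\dots,a_n,b)$ be unimodular over $R$. Since $\sr(S)\leq n$, we may assume that $\sum Ra_i+J=R$. Write $\sum z_ia_i+zb=1$, and put $b'=\sum_{i\geq3}z_ia_i+zb$. Apply \eqref{eq:stafford} to $a_1,a_2,b'$ and a nonzero $d\in J$.

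Set $a_i'=a_i+du_izb$ for $i=1,2$, and $a_i'=a_i$ for $i\geq3$. Note that $du_iz\in J\subseteq R$. We have $\sum Da_i'=D$, whence
\[
J=JD=\sum Ja_i'\subseteq\sum Ra_i' .
\]
As $a_i'\equiv a_i$ modulo $J$, it follows that $\sum Ra_i'=R$.

(ii): Let $\Delta$ be the division ring of fractions of $D$. For each finitely generated $X\subseteq E$, the span of $X$ in $E\otimes_R\Delta$ lies in a homomorphic image of $\Delta^k$. So $E\otimes_R\Delta$ is finite dimensional. Choose a finitely generated $X$ that spans it, and $\theta\in K(E)$ that is the identity on $X$. Then $\theta\otimes\Delta$ is the identity. Since $E$ is projective, it embeds in $E\otimes_R\Delta$. Therefore $\theta=1_E$, and $E$ is finitely generated.

(iii): Choose inductively $\tau_k\rho_k\in K(P)$, with $\tau_k\colon S^{m_k}\to P$, such that $\tau_{k+1}\rho_{k+1}\tau_k=\tau_k$ and the images of the $\tau_k$ exhaust $P$. Put $\bar a_k=\rho_{k+1}\tau_k$ and $\bar b_k=\rho_{k+1}\tau_{k+2}$. Then $\tau_{k+1}\bar a_k=\tau_k$ and $\ker\tau_k\subseteq\ker\bar a_k$, so $P=\varinjlim(S^{m_k},\bar a_k)$. Moreover, $\bar b_k\bar a_{k+1}\bar a_k=\bar a_k$.

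Lift these matrices to matrices $a_k$, $b_k$ over $R$. By \eqref{eq:factor},
\[
a_k-b_ka_{k+1}a_k=\mu_k\nu_k,\qquad\text{with }\nu_k\colon R^{m_k}\to D^{l_k}\text{ and }\mu_k\colon D^{l_k}\to R^{m_{k+1}}.
\]
Put $G_k=\bigoplus_{i<k}D^{l_i}$ and $F_k=R^{m_k}\oplus G_k$. Define $t_k\colon F_k\to F_{k+1}$ and $s_k\colon F_{k+2}\to F_{k+1}$ by
\[
t_k(x,g)=(a_kx,g,\nu_kx),\qquad s_k(x,g,d,d')=(b_kx+\mu_kd,g,d),
\]
where $g\in G_k$, $d\in D^{l_k}$ and $d'\in D^{l_{k+1}}$. Then $s_kt_{k+1}t_k=t_k$.

Let $P_0=\varinjlim(F_k,t_k)$, a countably generated module. For any module $N$, the last identity shows that the tower $(\Hom(F_k,N))_k$ satisfies the Mittag-Leffler condition. Hence $\Ext^1(P_0,N)=\varprojlim^1\Hom(F_k,N)=0$, and $P_0$ is projective. Since $D\otimes_RS=0$, we have $P_0\otimes_RS\cong P$.

(iv): Let $X\subseteq P_0$ be finitely generated, and let $\theta=\tau\rho\in K(P_0)$ be the identity on $X$, with $\tau\colon R^m\to P_0$. Use Lemma~\ref{lma:basic}(i) over $S$, and lift the resulting maps by projectivity. This gives $\phi\colon P_0\to Q_0$ and $\psi\colon Q_0\to P_0$ such that $(1-\psi\phi)\tau$ has image in $P_0J$. By \eqref{eq:factor}, $(1-\psi\phi)\tau=\mu\nu$ with $\nu\colon R^m\to D^l$. Then $\psi\phi\theta+\mu\nu\rho=\theta$, so $\binom{\phi\theta}{\nu\rho}\colon P_0\to Q_0\oplus D^l$ splits on $X$.
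\end{proof}

\begin{thm}\label{thm:domain}
For every $n\geq2$ there are a domain $R$ with $\sr(R)=n$ and countably generated projective $R$-modules $\widetilde P\sim\widetilde Q$ such that:
\begin{enumerate}
\item There is no pure embedding $\widetilde P\to\widetilde Q\oplus R^{n-2}$.
\item $\widetilde P^k\oplus E\not\cong\widetilde Q^k\oplus F$ whenever $k\geq1$ and $E$, $F$ are projective modules that are Cuntz subequivalent to finitely generated free modules.
\end{enumerate}
\end{thm}

\begin{proof}
Take $S$, $P$, $Q$ from Proposition~\ref{prp:telescope} with $r=n-1$, and let $R$ be the domain constructed from $S$ in \ref{pgr:weyl}. Lift $P$ and $Q$ to $P_0$ and $Q_0$ by Lemma~\ref{lma:weyl}(iii), and put
\[
\widetilde P=P_0\oplus D^{(\N)},\qquad\widetilde Q=Q_0\oplus D^{(\N)} .
\]
By Lemma~\ref{lma:weyl}(iv), $\widetilde P\precsim\widetilde Q\oplus D^{(\N)}\cong\widetilde Q$. By symmetry, $\widetilde P\sim\widetilde Q$.

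The functor $-\otimes_RS$ sends $\widetilde P$ to $P$ and $\widetilde Q$ to $Q$, and it preserves pure embeddings. Thus (i) follows from Proposition~\ref{prp:telescope}(ii). The modules $E$ and $F$ in (ii) are finitely generated by Lemma~\ref{lma:weyl}(ii), so (ii) follows from Proposition~\ref{prp:telescope}(iii).

Finally, $\sr(R)\leq n$ by Lemma~\ref{lma:weyl}(i). Equality holds by (i) and Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
In particular, for $n\geq2$ the module $C$ in Theorem~\ref{thmA}(ii) cannot always be chosen projective. If $C$ is projective and flat of rank at most $n-1$, then every element of $K(C)$ factors through a module in $\cL_{n-1}$, so $C\precsim R^n$. The sequence would then split and give $P\oplus C\cong Q\oplus R^{n-1}$, which is impossible for the modules of Theorem~\ref{thm:domain}.
\end{rmk}

\end{document}
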